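\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[defin]{Question}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\newcommand\cee{\mathfrak c}
\newcommand\Q{\mathbb Q}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\Pp{\mathbb P}
\newcommand\Ss{\mathbb S}
\newcommand\calI{\mathcal I}
\newcommand\calJ{\mathcal J}
\newcommand\plim{p_j\text{-}\!\lim\nolimits_m}

\begin{document}

\title[Cardinalities of countably compact free Abelian groups]
{Countably compact group topologies on free Abelian groups beyond $\kappa^\omega=\kappa$}
\author{Claude}
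\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54H11, 22A05; Secondary 54A25, 54A35, 03E35}
\keywords{Countable compactness, free Abelian group, convergent sequence, Continuum Hypothesis, singular cardinal}

\begin{abstract}
Bellini, Hart, Rodrigues and Tomita used selective ultrafilters to give the free Abelian group of cardinality $\kappa=\kappa^\omega$ a Hausdorff group topology that has no nontrivial convergent sequences and has countably compact finite powers. We show that CH yields such a topology on every torsion-free Abelian group of cardinality between $\cee$ and $2^\cee$. Under CH and SCH, the free Abelian group of infinite rank $\kappa$ has such a topology exactly when $\kappa^\omega=\kappa$ or $\cee\le\kappa\le2^\cee$. Neither hypothesis can be omitted. In particular, relative to a supercompact cardinal, there is an example whose cardinality is greater than $2^\cee$ and has countable cofinality.
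\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}

Call a Hausdorff group topology \emph{good} if it has no nontrivial convergent sequences and all its finite powers are countably compact. For nontrivial free Abelian groups one cannot ask for a countably compact $\omega$th power \cite{T98}.

Tkachenko \cite{Tk} used CH to make $\Z^{(\cee)}$ countably compact, and Tomita \cite{T15} obtained a good topology on this group from selective ultrafilters. Bellini, Hart, Rodrigues and Tomita \cite{BHRT} proved that \emph{if there are $\cee$ pairwise incomparable selective ultrafilters and $\kappa=\kappa^\omega$ is infinite, then $\Z^{(\kappa)}$ has a good topology}. They deduced that under GCH no other infinite cardinalities occur. In ZFC, countably compact topologies without nontrivial convergent sequences were constructed on a Boolean group in \cite{HMRS}, and on every torsion-free Abelian group of cardinality $\cee$ in \cite{TR}.

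This paper concerns the restriction $\kappa^\omega=\kappa$. Van Douwen \cite{vD} asked whether the cardinality of a countably compact group can have countable cofinality. Consistent examples were given by Tomita \cite{T03}, by Castro-Pereira and Tomita \cite{CT} for free Abelian groups, and by Bellini and Tomita \cite{BT} for rational vector spaces. Dikranjan and Shakhmatov \cite{DS} produced a model in which every torsion-free Abelian group of cardinality in $[\cee,2^\cee]$ has a countably compact group topology. To our knowledge, all earlier examples of countable cofinality come from a forcing designed for the purpose and have cardinality below $2^\cee$.

Our first result shows that below $2^\cee$ the Continuum Hypothesis is enough, whatever the value of $2^\cee$.

\begin{teo}\label{A}
Assume CH. Every torsion-free Abelian group $G$ with $\cee\le|G|\le2^\cee$ is isomorphic to a dense subgroup of $\T^{\omega_1}$ whose topology is good.
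\end{teo}

Under the Singular Cardinal Hypothesis (SCH) this completes the list of cardinalities.

\begin{teo}\label{B}
Assume CH and SCH. For an infinite cardinal $\kappa$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Z^{(\kappa)}$ has a good topology;
\item there is a countably compact Abelian group of cardinality $\kappa$;
\item $\kappa^\omega=\kappa$ or $\cee\le\kappa\le2^\cee$.
\end{enumerate}
\end{teo}

Both alternatives in (c) are instances of the condition
\[
\mu^\omega\le\kappa\le\mu^\cee\quad\text{for some cardinal }\mu. \tag{$\dagger$}
\]
If SCH fails there may be other instances. They can be realized too.

\begin{teo}\label{C}
Assume CH and $2^\cee=\aleph_2$, and let $\mu=\mu^\omega\ge\aleph_2$. There is a cofinality-preserving forcing extension, with no new $\omega_1$-sequences of ordinals, in which $\Z^{(\kappa)}$ has a good topology whenever $\mu\le\kappa\le\mu^\cee$.

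Consequently, relative to a supercompact cardinal, it is consistent with CH that $\Z^{(\kappa)}$ has a good topology for some $\kappa>2^\cee$ of countable cofinality.
\end{teo}

Conversely, under CH condition $(\dagger)$ is necessary for every $\kappa$ such that $\nu^\omega\le\kappa$ for all $\nu<\kappa$ (Corollary~\ref{optimal}). Finally, CH cannot be replaced in Theorems \ref{A} and~\ref{B} by the hypothesis of \cite{BHRT}.

\begin{teo}\label{D}
It is consistent that SCH holds, there are $\cee$ pairwise incomparable selective ultrafilters, $\cee<\aleph_\omega<2^\cee$, and no countably compact Abelian group has cardinality $\aleph_\omega$.
\end{teo}

In particular, the classification obtained in \cite{DS} is not a theorem of ZFC.

\subsection{Basic results, notation and terminology}

Countably compact groups are assumed to be Hausdorff. A space is countably compact if and only if every sequence in it has an accumulation point. Countably compact groups are precompact \cite{CR}, so in the Abelian case their continuous characters separate points. Our reference for set theory is \cite{J}.

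We write $\T=\mathbb R/\Z$. The groups $\Z^{(X)}$ and $\Q^{(X)}$ consist of the finitely supported functions on $X$. For a sequence $f$ in one of them, $\supp f=\bigcup_m\supp f(m)$, and $f$ is \emph{supported in $S$} if $\supp f\subseteq S$. A subsequence of a tuple of sequences is always taken along the same set of indices in every entry.

Let $K$ be the dual of the discrete group $\Q$. It is a compact connected metrizable group and a $\Q$-vector space, and multiplication by each rational is continuous. There is a surjective character $\chi:K\to\T$ such that the continuous characters of $K$ are the maps $y\mapsto\chi(ry)$, $r\in\Q$. Fix an invariant metric $d$ on $K$ and use the maximum metric on finite powers. For $y\in K^\omega$ put $|y|=\sup_i d(y_i,0)$.

\section{Interpolating sequences}

For $c\in\Q^{(\omega)}$ and $y\in K^\omega$ let $\langle c,y\rangle=\sum_i c(i)y_i$. If $u$ is a $k$-tuple of sequences in $\Q^{(\omega)}$, then $\langle u(m),y\rangle\in K^k$ is defined entrywise. We allow $k=0$.

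\begin{defin}
A sequence in $\Q^{(X)}$ is \emph{bounded} if the supports of its terms have bounded size and only finitely many rationals occur as coordinates of its terms. A tuple of sequences is \emph{divergent} if no nontrivial integer combination of its entries has a bounded subsequence.

A $k$-tuple $u$ of sequences in $\Q^{(\omega)}$ is \emph{interpolating} if for each $\eta>0$ there is $m_0$ with the following property: for any points $w_m\in K^k$ there is $y\in K^\omega$ such that $|y|<\eta$ and $d(\langle u(m),y\rangle,w_m)<\eta$ for all $m\ge m_0$.
\end{defin}

Bounded sequences form a $\Q$-vector space. Subsequences of interpolating tuples are interpolating.

\begin{lem}\label{interp}
Every divergent tuple $u$ of sequences in $\Q^{(\omega)}$ has an interpolating subsequence.
\end{lem}

\begin{proof}
We first show that for each $\epsilon>0$ and all large $m$,
\begin{equation}\label{dense}
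\{\langle u(m),y\rangle:|y|\le\epsilon\}\text{ is $\epsilon$-dense in }K^k.
\end{equation}
Let $\nu$ be the normalized restriction of Haar measure to the open $\epsilon$-ball about $0$. As $K$ is connected, no nontrivial character is constant on this ball, so $|\hat\nu(r)|<1$ for $r\ne0$. By the Riemann--Lebesgue lemma, $\hat\nu$ vanishes at infinity on the discrete group $\Q$. In particular $\sup_{r\neq0}|\hat\nu(r)|<1$.

Choose the $y_i$ independently with distribution $\nu$. The Fourier coefficient of the distribution of $\langle u(m),y\rangle$ at $a\in\Q^k\setminus\{0\}$ is $\prod_i\hat\nu(c_m(i))$, where $c_m=a\cdot u(m)$. If it stayed away from $0$ along a subsequence, then $(c_m)$ would be bounded along that subsequence. So it tends to $0$. Hence the distributions converge weakly to the Haar measure of $K^k$, which gives \eqref{dense}.

Start with $\epsilon_0=1$. Given $\epsilon_n$, choose $m_n$, larger than the earlier choices, satisfying \eqref{dense} for $\epsilon_n$. Then choose a positive $\epsilon_{n+1}\le\epsilon_n/2$ such that $|y|\le2\epsilon_{n+1}$ implies $d(\langle u(m_n),y\rangle,0)\le\epsilon_n$.

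Given $n_0$ and points $w_n\in K^k$, choose $y^n$ successively for $n\ge n_0$ so that $|y^n|\le\epsilon_n$ and $\langle u(m_n),y^{n_0}+\dots+y^n\rangle$ is within $\epsilon_n$ of $w_n$. Then $y=\sum_ny^n$ satisfies $|y|\le2\epsilon_{n_0}$ and $d(\langle u(m_n),y\rangle,w_n)\le2\epsilon_n$ for all $n\ge n_0$.
\end{proof}

\section{Main ideas}

When $\kappa^\omega>\kappa$, many sequences must share an accumulation point. We place a basis on the branches of the tree $T=2^{<\omega_1}$ and treat simultaneously all sequences that look the same at some countable level. This is possible because finitely many nodes can split only finitely many cones of that level, while an interpolating tuple can be steered by arbitrarily small perturbations. Obtaining accumulation points from density on a tail of the coordinates is an idea from the HFD constructions of \cite{HJ} and \cite{Tk}.

For $s\in T$ let $[s]=\{x\in2^{\omega_1}:s\subseteq x\}$ be its \emph{cone}.

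\begin{defin}
A \emph{type} $\tau$ consists of
\begin{enumerate}[label=(\roman*)]
\item an ordinal $\delta<\omega_1$ and distinct nodes $s_i\in2^\delta$, $i\in\omega$;
\item an interpolating $k$-tuple $u$ of sequences in $\Q^{(\omega)}$;
\item finitely many functions $b_j:\omega\to\omega$ and nodes $t_j\in2^\delta$, $j<l$, such that $(j,m)\mapsto b_j(m)$ is injective and $s_{b_j(m)}\to t_j$ in the product space $2^\delta$.
\end{enumerate}
A \emph{lift} of $\tau$ is a point $x\in\prod_i[s_i]$. For $\phi:2^{\omega_1}\to K$ put
\[
\tau(\phi,x,m)=\Bigl(\bigl\langle u(m),(\phi(x_i))_i\bigr\rangle,\ \bigl(\phi(x_{b_j(m)})\bigr)_{j<l}\Bigr)\in K^{k+l},
\qquad
R_\tau(\phi)=K^k\times\prod_{j<l}\overline{\phi([t_j])}.
\]
\end{defin}

There are only $\cee$ types. Theorem~\ref{A} rests on the following lemma, which is proved in Section~\ref{sec.key}.

\begin{lem}\label{key}
Assume CH. There are functions $\phi_\xi:2^{\omega_1}\to K$, $\xi<\omega_1$, with the following property. For each type $\tau$ and all sufficiently large $\alpha<\omega_1$, if $x$ is any lift of $\tau$, then every point of $\prod_{\alpha\le\xi<\omega_1}R_\tau(\phi_\xi)$ is an accumulation point of the sequence $m\mapsto(\tau(\phi_\xi,x,m))_{\alpha\le\xi<\omega_1}$.
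\end{lem}

The coordinates below $\alpha$ are dealt with by a topological observation.

\begin{lem}\label{fibre}
Let $M$ be a compact metric space and let $R=\prod_{\alpha\le\xi<\omega_1}R_\xi$ be a product of nonempty compact Hausdorff spaces. If a closed set $C\subseteq M\times R$ projects onto $R$, then there are $\beta\in[\alpha,\omega_1)$ and $v\in M\times\prod_{\alpha\le\xi<\beta}R_\xi$ such that $\{v\}\times\prod_{\xi\ge\beta}R_\xi\subseteq C$.
\end{lem}

\begin{proof}
We choose decreasing closed sets $M_n\subseteq M$ with diameters tending to $0$, and nonempty basic open sets $O_n\subseteq R$ with $\overline{O_{n+1}}\subseteq O_n$, such that the projection of $C\cap(M_n\times R)$ contains $O_n$. Start with $M$ and $R$. To continue, cover $M_n$ by finitely many small closed subsets. The corresponding projections are closed and cover $O_n$, so one of them contains a nonempty open subset of $O_n$.

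Take $a\in\bigcap_nM_n$, $y\in\bigcap_nO_n$, and $\beta$ above all coordinates on which the $O_n$ depend. If $y'\in R$ agrees with $y$ below $\beta$, then $y'\in O_n$ for all $n$. So there are $a_n\in M_n$ with $(a_n,y')\in C$, and hence $(a,y')\in C$.
\end{proof}

\section{Constructing the embedding}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\kappa=|G|$ and regard $G$ as a subgroup of $V=\Q\otimes G$, which has dimension $\kappa$. There are $\kappa$ quadruples $(a,N,t,v)$ with $a\in V$, $N$ a positive integer, $t\in T$ and $v\in K^{<\omega_1}$. Each coset $a+NG$ spans $V$. So by a recursion of length $\kappa$ we can choose a linearly independent family of vectors
\[
z_{a,N,t,v}\in a+NG.
\]
Extend it to a basis $X$ of $V$. Every cone has $2^\cee\ge\kappa$ points, so we may identify $X$ with a subset of $2^{\omega_1}$ in such a way that $z_{a,N,t,v}\in[t]$. Define a $\Q$-linear map $\Phi:V=\Q^{(X)}\to K^{\omega_1}$ by putting, for $x\in X$,
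\[
\Phi(x)(\xi)=\begin{cases}
v(\xi)&\text{if }x=z_{a,N,t,v}\text{ and }\xi\in\dom v,\\
\phi_\xi(x)&\text{otherwise.}
\end{cases}
\]
For the moment give $V$ the topology induced by $\Phi$.

\smallskip\emph{Reduction to a type.}
Let $g$ be an $n$-tuple of sequences in $G$. Pass to a subsequence for which the rank of $L=\{a\in\Z^n:a\cdot g\text{ is bounded}\}$ is as large as possible. The subgroup $L$ is pure. Hence it is a direct summand, and no further subsequence enlarges it. After applying a matrix in $GL_n(\Z)$ we may assume that $g=(u,w)$, where $u$ is a divergent $k$-tuple and all entries $w_h$ of $w$ are bounded.

Let $x=(x_i)_{i\in\omega}$ be an injective sequence in $X$ whose range contains the supports of all entries of $g$. The sets $\bigcup_h\supp w_h(m)$ have bounded size. By the $\Delta$-system lemma we may pass to a subsequence on which
\[
w_h(m)=r_h+\sum_{j<l}c_{hj}\,x_{b_j(m)}.
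\]
Here $r_h\in V$, $c_{hj}\in\Q$, the map $(j,m)\mapsto b_j(m)$ is injective, and for each $j$ some $c_{hj}$ is nonzero. Choose $\delta<\omega_1$ such that the nodes $s_i=x_i|\delta$ are distinct, and identify the span of the $x_i$ with $\Q^{(\omega)}$. By Lemma~\ref{interp} and the sequential compactness of $2^\delta$, one more passage to a subsequence gives a type $\tau$ with lift $x$.

\smallskip\emph{Accumulation points.}
Take $\alpha$ as in Lemma~\ref{key}, so large that $\Phi(x_i)(\xi)=\phi_\xi(x_i)$ for all $i$ and all $\xi\ge\alpha$. Let $C\subseteq(K^{k+l})^{\omega_1}$ be the closed set of accumulation points of the image under $\Phi$ of the sequence
\begin{equation}\label{seq}
m\mapsto\bigl(u(m),(x_{b_j(m)})_{j<l}\bigr).
\end{equation}
By Lemma~\ref{key} and compactness, each point of $\prod_{\xi\ge\alpha}R_\tau(\phi_\xi)$ extends to a point of $C$. Lemma~\ref{fibre} gives $\beta<\omega_1$ and $v_0,\dots,v_{k+l-1}\in K^\beta$ such that
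\begin{equation}\label{box}
\{(v_0,\dots,v_{k+l-1})\}\times\prod_{\xi\ge\beta}R_\tau(\phi_\xi)\subseteq C.
\end{equation}
Let $N$ be a common denominator of the $c_{hj}$, and put
\[
y_h=z_{0,1,\emptyset,v_h}\quad(h<k),\qquad
y'_j=z_{x_{b_j(0)},N,t_j,v_{k+j}}\quad(j<l).
\]
Since $y'_j\in[t_j]$, the image of $(y,y')$ under $\Phi$ belongs to the left side of \eqref{box}. So \eqref{seq} accumulates at $(y,y')$. Therefore $(u,w)$ accumulates at the point whose entries are the $y_h$ and the vectors
\[
r_h+\sum_jc_{hj}y'_j=w_h(0)+\sum_jc_{hj}\bigl(y'_j-x_{b_j(0)}\bigr).
\]
All these entries lie in $G$. Thus every sequence in $G^n$ has an accumulation point in $G^n$.

Suppose now that $n=1$ and $g$ is injective. Then $k=1$, or else $k=0$ and $l\ge1$. In the choice of $y_0$, respectively $y'_0$, we may lengthen $v_0$ by one term taken from the first factor of $R_\tau(\phi_\beta)$. This changes the chosen basis vector, and the argument above still applies. So $g$ has two distinct accumulation points in $G$.

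\smallskip\emph{The embedding.}
Define $\Psi:G\to\T^{\omega_1}$ by $\Psi(a)=\chi\circ\Phi(a)$. If $a\ne0$, then the sequence $(ma)_m$ is divergent. By \eqref{box} there is $\beta$ for which the multiples of $\Phi(a)(\beta)$ are dense in $K$, so $\Psi(a)\ne0$. Hence $\Psi$ is injective. The elements $z_{0,1,\emptyset,v}$ show that its range is dense.

The topology induced by $\Psi$ is Hausdorff and coarser than the one induced by $\Phi$, so all the accumulation points found above remain accumulation points. Its finite powers are therefore countably compact, and no injective sequence converges.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{sec.key}

Fix a type $\tau$ and let $F$ be a finite indexed family of functions $2^{\omega_1}\to K$. A nonempty finite set $J\subseteq\omega$ is \emph{$(F,\epsilon)$-sufficient} if, for every lift $x$ and every choice of points $\rho_\phi\in R_\tau(\phi)$, $\phi\in F$, there is $m\in J$ such that $d(\tau(\phi,x,m),\rho_\phi)<\epsilon$ for all $\phi\in F$. We say that $F$ \emph{handles} $\tau$ if for each $\epsilon>0$ there are $(F,\epsilon)$-sufficient sets with arbitrarily large minimum. The empty family handles every type.

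Let $q$ be a finite set of pairs $(s,U)$ with $s\in T$ and $U\subseteq K$ open. A function $\psi:2^{\omega_1}\to K$ \emph{satisfies} $q$ if $\psi([s])\subseteq U$ for all $(s,U)\in q$. It \emph{obeys} $q$ if $\psi([s])\subseteq\overline U$ for all $(s,U)\in q$. We call $q$ a \emph{requirement} if some function satisfies it.

\begin{lem}\label{step}
Suppose that $F$ handles $\tau$, $q$ is a requirement, $\epsilon>0$ and $n\in\omega$. There are a requirement $q'\supseteq q$ and a finite set $J\subseteq\omega\setminus n$ that is $(F^\frown\phi,3\epsilon)$-sufficient for every $\phi$ obeying $q'$.
\end{lem}

\begin{proof}
Choose $\psi$ satisfying $q$ and constant on each atom of the finite algebra generated by the cones in $q$. Let $E_j=\psi([t_j])$ and $E=\prod_{j<l}E_j$; these sets are finite. Add to $q$ the pairs $(t_j,U_j)$, where $U_j$ is the open $\epsilon$-neighbourhood of $E_j$. Choose $\eta\in(0,\epsilon)$ such that $U$ contains the $\eta$-neighbourhood of $\psi([s])$ for every $(s,U)\in q$.

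Let $I_0$ be the finite set of those $i$ for which some node in $q$ extends $s_i$. If $i\notin I_0$, then each cone in $q$ contains or misses $[s_i]$, so $\psi$ is constant on $[s_i]$. Take $m_0\ge n$ that witnesses the interpolation property of $u$ for $\eta$. Increase it so that, for $m\ge m_0$ and $j<l$,
\begin{itemize}
\item $b_j(m)\notin I_0$, and
\item each node in $q$ that is an initial segment of $s_{b_j(m)}$ is an initial segment of $t_j$.
\end{itemize}
Let $O=\prod_{i\in I_0}\psi([s_i])$, and let $W$ be a finite $\epsilon$-dense subset of $K^k$. Choose pairwise disjoint $(F,\epsilon)$-sufficient sets $J_{o,e,w}\subseteq\omega\setminus m_0$ for $(o,e,w)\in O\times E\times W$. Let $J$ be their union.

Obtain $\psi_1$ from $\psi$ by changing the value on $[s_{b_j(m)}]$ to $e_j$ whenever $m\in J_{o,e,w}$ and $j<l$. A cone $[s]$ in $q$ that meets $[s_{b_j(m)}]$ contains $[t_j]$. Hence $\psi_1([s])\subseteq\psi([s])$ for every $(s,U)\in q$.

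For $o\in O$ let $\theta^o\in K^\omega$ agree with $o$ on $I_0$, and for $i\notin I_0$ let $\theta^o_i$ be the constant value of $\psi_1$ on $[s_i]$. By interpolation there is $y$ with $|y|<\eta$ and
\[
d\bigl(\langle u(m),\theta^o+y\rangle,w\bigr)<\eta\qquad\text{for all }(o,e,w)\text{ and all }m\in J_{o,e,w}.
\]
Let $\psi_2=\psi_1+y_i$ on each $[s_i]$, and $\psi_2=\psi_1$ elsewhere. Then $\psi_2$ satisfies $q$.

Let $I\supseteq I_0$ be a finite set that contains the supports of the entries of $u(m)$ and the numbers $b_j(m)$, for all $m\in J$. Choose $\gamma\in(0,\epsilon)$ so small that moving the coordinates in $I$ by at most $\gamma$ moves $\langle u(m),\cdot\rangle$ by less than $\epsilon$, for all $m\in J$. Obtain $q'$ from $q$ by pairing each $s_i$, $i\in I$, with the open $\gamma$-neighbourhood of $\psi_2([s_i])$. The function $\psi_2$ satisfies $q'$.

Suppose that $\phi$ obeys $q'$, $x$ is a lift and $\rho\in R_\tau(\phi)$. There is $o\in O$ such that $d(\phi(x_i),\theta^o_i+y_i)\le\gamma$ for all $i\in I$. There is also $(w,e)\in W\times E$ within $\epsilon$ of $\rho$. For \emph{every} $m\in J_{o,e,w}$ we have $d(\tau(\phi,x,m),(w,e))<2\epsilon$, and so $d(\tau(\phi,x,m),\rho)<3\epsilon$. Since $J_{o,e,w}$ is $(F,\epsilon)$-sufficient, one of these $m$ also meets any prescribed targets for $F$.
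\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
List the types as $(\tau_\alpha:\alpha<\omega_1)$. We choose the $\phi_\xi$ recursively so that $(\phi_\zeta)_{\zeta\in H}$ handles $\tau_\alpha$ for every finite $H\subseteq[\alpha,\omega_1)$. This clearly implies the lemma.

At stage $\xi$ there are countably many triples $(\alpha,H,n)$ with $\alpha\le\xi$, $H\subseteq[\alpha,\xi)$ finite and $n\ge1$. Apply Lemma~\ref{step} to them one after another, with $\epsilon=1/n$, to get an increasing sequence of requirements. By the compactness of $K^{2^{\omega_1}}$, some function obeys all of them. Let $\phi_\xi$ be such a function.
\end{proof}

\section{Groups of cardinality greater than $2^\cee$}

In this section we assume the hypotheses of Theorem~\ref{C}, and $X$ is the set of all functions $\omega_1\to\mu$. Sequences take values in $\Z^{(X)}$. A function $D\to\T$ is identified with the homomorphism it induces on $\Z^{(D)}$.

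As in \cite{KTW,T03,BT}, we force with partial homomorphisms and take the new limit points from a small subgroup. Our conditions have size $\omega_1$, which keeps $2^\cee$ small. The main task is then to construct characters that respect uncountably many prescribed limits.

\subsection{Independence and closed sets}

A family of sequences is \emph{independent over $S$} if, for each nontrivial integer combination $g$ of its members, the sequence $m\mapsto g(m)|(X\setminus S)$ is finite-to-one. The following remark is immediate.
\begin{itemize}
\item[(I)] If $F$ is supported in $E$ and independent over $S$, and $F'$ is independent over $S\cup E$, then $F\cup F'$ is independent over $S$.
\end{itemize}
If $B$ is a set of pairs $(j,f)$, where $j<\omega_1$ and $f$ is a sequence, put $B_j=\{f:(j,f)\in B\}$. The support of $(j,f)$ is that of $f$. The next lemma is a variant of the homomorphism lemmas of \cite{BHRT}.

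\begin{lem}\label{ultra}
There are free ultrafilters $p_j$ on $\omega$, $j<\omega_1$, with the following property. Let $D$ be countable, and let $B$ be a countable set of pairs supported in $D$ such that each $B_j$ is independent over $\emptyset$. Give each $b\in B$ a target $y_b$ in $\T$ or in $D$. Then there is $\phi:D\to\T$ such that, for each $b=(j,f)\in B$, the limit $\plim\phi(f(m))$ equals $y_b$ or $\phi(y_b)$, respectively.

Given a nonzero $a\in\Z^{(D)}$ and an injective sequence $r$ in $\Z^{(D)}$, we can also arrange that $\phi(a)\ne0$ and that $\phi\circ r$ does not converge.
\end{lem}

\begin{proof}
Non-convergence is obtained by adding $(j,r)$ and $(j',r)$ to $B$, with two unused indices and two different targets in $\T$. We may assume $D\subseteq\omega$, so there are $\omega_1$ instances of the problem. We treat them in turn, building for each $j$ an almost decreasing $\omega_1$-sequence of infinite subsets of $\omega$. At the end $p_j$ is any free ultrafilter containing that sequence.

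At a given step let $S_j$ be a pseudointersection of the sets chosen so far for $j$. Fix a finite $F\subseteq B_j$ and $n\ge1$. Consider the open set of those $\phi\in\T^D$ for which some $m\in S_j\setminus n$ puts every $\phi(f(m))$, $f\in F$, within $1/n$ of the required limit. This set is dense. Indeed, let $O$ be a nonempty open set, so small that these finitely many required limits vary by less than $1/2n$ on $O$. Distribute $\phi$ according to normalized Haar measure on $O$. By independence and the Riemann--Lebesgue lemma, the distribution of $(\phi(f(m)))_{f\in F}$ tends to the Haar measure of $\T^F$.

By Baire's theorem some $\phi$ with $\phi(a)\ne0$ lies in all these countably many sets. A diagonal choice shrinks each $S_j$ to an infinite set along which all the sequences $\phi\circ f$, $f\in B_j$, converge as required.
\end{proof}

Enumerate the countable subsets of $X$ as $(A_\alpha)$. Let $\calI_\alpha$ consist of the sets covered by finitely many $A_\beta$ with $\beta<\alpha$. Call $R\subseteq X$ \emph{closed} if for each $\alpha$ either $A_\alpha\subseteq R$ or $A_\alpha\cap R\in\calI_\alpha$. Finite unions, finite intersections and unions of increasing $\omega_1$-chains of closed sets are closed.

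If $A_\alpha\cap R\notin\calI_\alpha$, then this countable set determines $\alpha$, because it belongs to $\calI_{\alpha+1}$. So, closing off in $\omega_1$ steps, we see that each infinite $R$ is contained in a closed set of size at most $|R|^\omega$.

A \emph{constraint} is a pair $(j,f)$ with $j<\omega_1$ and $f(0)=0$ such that, for some $\alpha$, $\supp f\subseteq A_\alpha$ and $\supp f\notin\calI_\alpha$. The definitions give:
\begin{itemize}
\item[(P)] A constraint supported in the union of two closed sets is supported in one of them.
\end{itemize}
A set $N$ is \emph{suitable} for a set $B$ of constraints if, for each $j$,
\begin{enumerate}[label=(\alph*)]
\item for every closed $R$, the members of $B_j$ that are supported neither in $R$ nor in $N$ are independent over $R\cup N$;
\item if $j\in N$, then every member of $B_j$ supported in $N$ belongs to $N$.
\end{enumerate}

\subsection{The forcing}

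Fix a sufficiently large regular $\theta$. Let $f{\restriction}j$ be the image of the sequence $f$ under the homomorphism induced by $x\mapsto x|j$.

\begin{defin}
A condition in $\Pp$ is a tuple $q=(E,B,t,(\phi_i)_{i<\zeta})$, with $\zeta<\omega_2$, such that:
\begin{enumerate}[label=(C\arabic*)]
\item $E$ is closed, $|E|\le\omega_1$, $B$ is a set of constraints supported in $E$, and $t:B\to\omega_2$.
\item For every finite tuple of sequences supported in $E$ there are uncountably many $j$ such that $B_j$ \emph{covers} the tuple. This means that, for some subsequence of the tuple, each entry is a constant plus an integer combination of members of $B_j$.
\item The empty set and club many countable $N\prec H(\theta)$ are suitable for $B$.
\item Each $\phi_i:E\to\T$ is \emph{invariant}: there is a function $c_i$ such that $\plim\phi_i(f(m))=c_i(z(j,f))$ for all $(j,f)\in B$, where
\[
z(j,f)=\bigl(j,\ t(j,f),\ f{\restriction}j\bigr)
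\]
is the \emph{colour} of $(j,f)$.
\end{enumerate}
We put $q'\le q$ if $E'\supseteq E$, $B$ is the set of members of $B'$ supported in $E$, $t'\supseteq t$, $\zeta'\ge\zeta$, and $\phi_i'\supseteq\phi_i$ for $i<\zeta$.
\end{defin}

By CH, $|B|\le\omega_1$. Since $\mu^\omega=\mu\ge\omega_2$, there are at most $\mu$ possible colours.

\begin{lem}\label{character}
Let $q\in\Pp$, let $Z_0\subseteq z[B]$ be countable and let $c:Z_0\to\T$. Let $a\in\Z^{(E)}$ be nonzero and let $r$ be an injective sequence in $\Z^{(E)}$. There is an invariant $\phi:E\to\T$, witnessed by an extension of $c$, such that $\phi(a)\ne0$ and $\phi\circ r$ does not converge.
\end{lem}

\begin{proof}
Take a continuous increasing chain $(N_\gamma)_{\gamma<\omega_1}$ of suitable countable elementary submodels that covers $E\cup B$, with all the data in $N_0$. We define $\phi$ on $E\cap N_\gamma$ and $c$ on $z[B\cap N_\gamma]$ so that the equations in (C4) hold for the constraints in $N_\gamma$. For $\gamma=0$, extend $c$ arbitrarily and use Lemma~\ref{ultra}. At limit stages take unions.

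Let $N=N_\gamma$. Consider first the constraints $(j,f)\in B\cap(N_{\gamma+1}\setminus N)$ that are supported in $N$. By (b) they have $j\ge N\cap\omega_1$. So their colours are not in $N$. Moreover $x\mapsto x|j$ is injective on $X\cap N$, so their colours are pairwise distinct. We may therefore define $c(z(j,f))=\plim\phi(f(m))$ for all of them. Extend $c$ arbitrarily to $z[B\cap N_{\gamma+1}]$.

For each $j$, the members of $B_j$ not supported in $N$ are independent over $N$. Apply Lemma~\ref{ultra} to the remaining constraints of $B\cap N_{\gamma+1}$, restricted to $D=(E\cap N_{\gamma+1})\setminus N$, with the targets
\[
c(z(j,f))-\plim\phi\bigl(f(m)|N\bigr).
\]
This extends $\phi$ to $E\cap N_{\gamma+1}$ as required.
\end{proof}

\begin{lem}\label{extend}
Let $q_0\ge q_1\ge\cdots$ be conditions, with first coordinates $E_n$. Let $E\supseteq\bigcup_nE_n$ be closed, and let $(a_\gamma)_{\gamma<\omega_1}$ be a continuous increasing chain of countable sets with union $E$. Let $\delta<\omega_1$. There is a lower bound $q$ of the $q_n$ with first coordinate $E$ whose \emph{new} constraints, those belonging to no $q_n$, satisfy:
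\begin{enumerate}[label=\textup{(\roman*)}]
\item each has index $j\ge\delta$, and there are finitely many with each index;
\item if $R$ is closed, $a$ is empty or one of the $a_\gamma$, and $n\in\omega$, then the new members of $B_j$ supported neither in $R$ nor in $a$ are independent over $R\cup a\cup E_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Order the \emph{levels} $\ell=(\gamma,\alpha)$ lexicographically. Put $S_\ell=a_\gamma\cap A_\alpha$, and let $\calJ_\ell$ be the ideal generated by all $E_n$, all $a_{\gamma'}$ with $\gamma'<\gamma$, and $\calI_\alpha$. A \emph{block at level $\ell$} is a finite family supported in $S_\ell$ and independent over every member of $\calJ_\ell$. Passing to a subsequence or subtracting initial values preserves blocks.

We claim that every finite tuple $g$ supported in $E$ has a subsequence whose entries are integer combinations of constants, of finitely many sequences supported in one $E_n$, and of the members of finitely many blocks at distinct levels.

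Each $a_\gamma$ is of the form $S_{(\gamma,\alpha)}$, so $g$ is supported in some $S_\ell$. We show by induction on $\ell$ that the claim holds, with blocks at levels $\le\ell$, whenever $g$ is supported in the union of some $E_n$ and finitely many $S_{\ell'}$ with $\ell'\le\ell$. Write $g=g'+g''$, where $g'$ is the restriction of $g$ to $S_\ell$. Let $L$ be the group of integer vectors $v$ such that $v\cdot g'$ is eventually constant outside some member of $\calJ_\ell$. Pass to a subsequence that maximizes the rank of $L$. As $L$ is pure, it is a direct summand and no further subsequence enlarges it. So a basis of a complement of $L$ yields a block at level $\ell$. After dropping finitely many terms, each $v\cdot g'$ with $v$ in a basis of $L$ is a constant plus a sequence supported in $S_\ell\cap J$, for some $J\in\calJ_\ell$. These sequences and $g''$ are supported in the union of some $E_n$ and finitely many $S_{\ell'}$ with $\ell'<\ell$. Either no such $S_{\ell'}$ is needed or the induction hypothesis applies. This proves the claim.

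List the finite tuples supported in $E$ in type $\omega_1$, each appearing uncountably often. At each step apply the claim to the current tuple. By (C2) for the relevant $q_n$, there is $j\ge\delta$, not used at an earlier step, such that $B^{q_n}_j$ covers the sequences supported in $E_n$ given by the claim. Pass to the corresponding subsequence of the blocks, subtract initial values, and add the resulting sequences to $B_j$. Together with the old constraints this defines $B$. The new pairs are constraints and are supported in no $E_n$. Clearly (i) and (C2) hold.

For (ii), take a nontrivial combination of the sequences in question, and let $\ell=(\gamma,\alpha)$ be the highest level that occurs in it. A sequence at this level is supported neither in $a$ nor in $R$. Hence $a\in\calJ_\ell$ and $A_\alpha\cap R\in\calI_\alpha$. So some $J\in\calJ_\ell$ contains $a$, $E_n$, $A_\alpha\cap R$ and the supports of all lower terms. Outside $J\cup R$ our combination coincides with the restriction of its part at level $\ell$ to $X\setminus J$, and that is finite-to-one. This proves (ii).

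Club many $N$ contain the set of new constraints, are suitable for every $B^{q_n}$, and meet $E$ in one of the $a_\gamma$. By (i), (ii) and (I), these $N$ and the empty set are suitable for $B$.

Finally, give the new constraints distinct values of $t$ that are not used in any $q_n$. Take the unions of the old functions $\phi_i$ and extend them by $0$ to $E$. They are invariant, since no new constraint shares its colour with another constraint.
\end{proof}

\begin{lem}\label{distributive}
$\Pp$ adds no $\omega_1$-sequences of ordinals.
\end{lem}

\begin{proof}
Given a condition and $\omega_1$ dense open sets, we build a decreasing sequence $(q_i)_{i<\omega_1}$ below the condition, meeting the dense sets at successor steps. Write $E_i=E^{q_i}$; by Lemma~\ref{extend} we may assume these sets are nonempty. Along the way choose surjections $e_i:\omega_1\to E_i$. At a limit $\delta$, apply Lemma~\ref{extend} to a cofinal $\omega$-sequence of the earlier conditions, with this $\delta$ and with
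\[
a_0=a^\delta:=\bigcup_{i<\delta}e_i[\delta].
\]
It suffices to show that the coordinatewise union of the $q_i$ is a condition. Everything is clear except that club many $N$ are suitable for its set $B$ of constraints.

Club many $N$ contain the sequences $(q_i)$ and $(e_i)$ and are suitable for $B^{q_i}$ for every $i<\delta=N\cap\omega_1$. For such $N$ we have $N\cap\bigcup_iE_i=a^\delta\subseteq E_\delta$.

Fix $j$ and a closed $R$. Divide the members of $B_j$ supported neither in $R$ nor in $N$ according to whether they were added before, at or after stage $\delta$. The first class is independent over $R\cup N$. By (ii), the second is independent over $R\cup N\cup E_i$ for each $i<\delta$. Members of the third are not supported in $E_\delta$, hence by (P) not in $R\cup E_\delta$. So the third class is independent over the closed set $R\cup E_\delta$, and therefore over $R\cup N\cup E_\delta$. Applying (I) twice to finite subfamilies gives (a).

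For (b), let $j<\delta$ and let $f\in B_j$ be supported in $N$. Then $(j,f)$ belongs to $q_\delta$. By (i) it belongs to some $q_i$ with $i<\delta$, so $f\in N$.
\end{proof}

\begin{lem}\label{cc}
$\Pp$ has the $\omega_3$-chain condition.
\end{lem}

\begin{proof}
Given $\omega_3$ conditions, apply the $\Delta$-system lemma to their sets $E$ and $z[B]$, using $\omega_2^{\omega_1}=\omega_2$. By counting we find two of them, $q$ and $q'$, with $\zeta=\zeta'$ such that:
\begin{itemize}
\item some bijection $\pi:E\to E'$ fixes $R_0=E\cap E'$ pointwise and carries $B,t,\phi_i$ to $B',t',\phi'_i$;
\item $c_i$ and $c'_i$ agree on $z[B]\cap z[B']$ for all $i<\zeta$.
\end{itemize}
In particular $B$ and $B'$ have the same members supported in $R_0$. So the coordinatewise union of $q$ and $q'$ extends both, provided it is a condition. Clauses (C1) and (C4) are clear.

A tuple supported in $E\cup E'$ has the form $g+\pi h$, with $g$ and $h$ supported in $E$. If $B_j$ covers the concatenation of $g$ and $h$, then $B_j\cup B'_j$ covers $g+\pi h$. This gives (C2).

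For (C3), let $N$ be suitable for both $B$ and $B'$, and let $R$ be closed. By (P), members of $B'_j\setminus B_j$ that are supported neither in $R$ nor in $N$ are not supported in $R\cup R_0$. They are thus independent over $R\cup R_0\cup N$. Being supported in $E'$, they are independent over $R\cup E\cup N$. Now (I) gives (a) for $B\cup B'$, and (b) is immediate.
\end{proof}

\subsection{The group}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemmas \ref{distributive} and~\ref{cc}, $\Pp$ preserves cofinalities, $\cee$, $2^\cee$ and $X$. By Lemma~\ref{extend}, each countable subset of $X$ is contained in $E^q$ for densely many $q$. Zero functions can always be appended to a condition. So a generic filter yields a set $B$ of constraints, its set of colours $Z=z[B]$, and invariant functions $\phi_i:X\to\T$ with witnesses $c_i:Z\to\T$, for $i<\omega_2$. Every finite tuple of sequences is covered by some $B_j$. Lemma~\ref{character} and density give:
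\begin{itemize}
\item[(G)] If $Z_0\subseteq Z$ is countable, $c:Z_0\to\T$, $a\in\Z^{(X)}$ is nonzero and $r$ is an injective sequence, then for some $i$ we have $c_i|Z_0=c$, $\phi_i(a)\ne0$, and $\phi_i\circ r$ does not converge.
\end{itemize}

In the ground model fix a closed $Y\subseteq X$ of size $\mu$ and well-order it in type $\mu$. Let $B^Y$ be the set of members of $B$ supported in $Y$. We have $|Z|,|B^Y|\le\mu$ and $\cf\mu>\omega$. So we can choose pairwise distinct points $y_z$ ($z\in Z$) and $y_b$ ($b\in B^Y$) in $Y$, with $y_b$ above the support of $b$.

Give $\Z^{(X)}\times\Z^{(Y)}$ the topology induced by all characters $(g,h)\mapsto\phi_i(g)+\psi(h)$, where $i<\omega_2$ and $\psi:Y\to\T$ satisfies
\begin{equation}\label{psi}
\psi(y_z)=c_i(z)\quad(z\in Z),\qquad
\psi(y_{(j,f)})=\plim\psi(f(m))\quad((j,f)\in B^Y).
\end{equation}
Then $(f(m),0)$ has the $p_j$-limit $(0,y_{z(j,f)})$ for $(j,f)\in B$, and $(0,f(m))$ has the $p_j$-limit $(0,y_{(j,f)})$ for $(j,f)\in B^Y$.

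There are many such characters. Let $D\subseteq Y$ be countably infinite and contain the support of $b$ whenever $y_b\in D$. Suppose that $\psi_0:D\to\T$ satisfies the second group of equations in \eqref{psi} for all $y_b\in D$. By (G) choose $i$ with $c_i(z)=\psi_0(y_z)$ whenever $y_z\in D$. Recursion along $Y$ then extends $\psi_0$ to a solution of \eqref{psi}.

Let $(g,h)\ne0$, and choose $D$ as above containing the support of $h$. If $g\ne0$, take $\psi_0=0$ and use (G) to get $\phi_i(g)\ne0$. Otherwise use Lemma~\ref{ultra} to get $\psi_0(h)\ne0$. So the topology is Hausdorff. An injective sequence has a subsequence whose first coordinate is injective, or whose first coordinate is constant and second is injective. The same two choices give a character under which this subsequence does not converge.

Now let $\mu\le\kappa\le\mu^\cee=|X|$. Choose $X'\subseteq X$ of size $\kappa$, and let $G=\Z^{(X')}\times\Z^{(Y)}\cong\Z^{(\kappa)}$. Given finitely many sequences $(g_k,h_k)$ in $G$, choose $j$ such that $B_j$ covers the tuple of all $g_k$ and $h_k$. Pass to the corresponding subsequence. Since constraints vanish at $0$, the constant terms are $g_k(0)\in\Z^{(X')}$ and $h_k(0)\in\Z^{(Y)}$. The members of $B_j$ not supported in $Y$ are independent over $Y$, so the expansion of $h_k$ uses only constraints from $B^Y$. Hence every $(g_k,h_k)$ has a $p_j$-limit in $G$, and the topology of $G$ is good.

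For the last assertion, start with a supercompact $\mu$. Make $2^\mu>\mu^{+\omega}$ while keeping $\mu$ supercompact \cite{L}. Then change its cofinality to $\omega_1$ by Magidor forcing \cite{M}, which preserves cardinals and keeps $\mu$ a strong limit. A forcing of size less than $\mu$ arranges CH and $2^\cee=\aleph_2$. In this model $\mu^\omega=\mu$ and $\mu^\cee=2^\mu$, so we may take $\kappa=\mu^{+\omega}$.
\end{proof}

\section{Restrictions on the cardinality}

Let $A=\Z^{(\omega)}$. We shall use the following statement.
\begin{itemize}
\item[$(*)$] There are sequences $f_j$ in $A$, $j<\omega_1$, such that for every countably infinite group $S$ of characters of $A$ and all but countably many $j$, the sequences $\psi\circ f_j$, $\psi\in S$, all converge, and at least one has a nonzero limit.
\end{itemize}

Let $\Ss$ consist of the pairs $(\sigma,U)$, where $\sigma$ is a finite sequence in $A$ and $U\subseteq A$ is a nonempty finite intersection of preimages of open sets under characters. An extension shrinks $U$ and lengthens $\sigma$ by points of the old $U$. Conditions with the same $\sigma$ and intersecting second coordinates are compatible. So $\Ss$ is $\sigma$-centred, and it has size $\cee$.

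\begin{lem}\label{star}
CH implies $(*)$. Also, $(*)$ holds after any finite support ccc iteration of length $\omega_1$ that forces with $\Ss$ cofinally often.
\end{lem}

\begin{proof}
Fix $S$ as in $(*)$. For each $\psi\in S$ and $n\ge1$, the conditions with $|\sigma|\ge n$ and $\operatorname{diam}\psi[U]<1/n$ are dense. So are the conditions with $0\notin\overline{\psi[U]}$ for some $\psi\in S$. Indeed, finitely many translates of $U$ cover $A$, so if all members of $S$ vanished on $U$, then the annihilator of $S$ would have finite index and $S$ would be finite.

A filter meeting these countably many dense sets yields a sequence that works for $S$. Under CH, list the groups $S$ in type $\omega_1$ and let $f_j$ work for the first $j$ of them. In the iteration, each $S$ appears at an intermediate stage, and all later generic sequences work for it.
\end{proof}

\begin{prop}\label{obstruction}
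Assume $(*)$. If $\cf\kappa=\omega$ and $\nu^{\omega_1}<\kappa$ for all $\nu<\kappa$, then no countably compact Abelian group has cardinality $\kappa$.
\end{prop}

\begin{proof}
Suppose that $G$ is such a group. Being uncountable, it has rank $\kappa$, so it has an independent family $(x_s:s\in\kappa^{<\omega})$ of nonzero elements. For $b\in\kappa^\omega$ let $e_b:A\to G$ send the $n$th generator to $x_{b|n}$. Let $h_b(j)$ be an accumulation point of $e_b\circ f_j$.

Let $b\ne b'$. The homomorphism $e_b-e_{b'}$ has infinite range. Continuous characters separate the points of $G$, so their compositions with $e_b-e_{b'}$ form an infinite group. Choose countably many continuous characters $\psi$ whose compositions form an infinite subgroup. By $(*)$, for all but countably many $j$, all the sequences $\psi e_bf_j$ and $\psi e_{b'}f_j$ converge, and for some $\psi$ the two limits differ. So $h_b(j)=h_{b'}(j)$ for only countably many $j$.

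Write $G=\bigcup_nG_n$ with $|G_n|<\kappa$. For each $b$ choose an uncountable $I_b\subseteq\omega_1$ that $h_b$ maps into a single $G_n$. The functions $h_b|I_b$ are pairwise distinct. Hence $\kappa^\omega\le\sum_n(|G_n|+1)^{\omega_1}\le\kappa$, contradicting K\"onig's theorem.
\end{proof}

\begin{cor}\label{optimal}
Assume CH. Let $\kappa$ be the cardinality of an infinite countably compact Abelian group. If $\nu^\omega\le\kappa$ for all $\nu<\kappa$, then $\kappa$ satisfies $(\dagger)$.
\end{cor}

\begin{proof}
If $\kappa^\omega=\kappa$, take $\mu=\kappa$. Otherwise $\cf\kappa=\omega$, and Proposition~\ref{obstruction} gives $\mu<\kappa$ with $\mu^\cee\ge\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
CH provides $\cee$ pairwise incomparable selective ultrafilters. So (c) implies (a), by Theorem~\ref{A} and the theorem of \cite{BHRT} quoted in the introduction. Clearly (a) implies (b).

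Assume (b). By Baire's theorem $\kappa\ge\omega_1=\cee$. Suppose that $\kappa>2^\cee$ and $\kappa^\omega>\kappa$. By SCH, $\cf\kappa=\omega$ and $\nu^{\omega_1}\le\max(\nu^+,2^\cee)<\kappa$ for all infinite $\nu<\kappa$ \cite[Theorem~5.22]{J}. This contradicts Proposition~\ref{obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Force over $L$ to get $2^\omega=2^{\omega_1}=\aleph_2$ and $2^{\omega_2}=\aleph_{\omega+1}$. Then perform a finite support iteration of length $\omega_1$ that adds almost decreasing sequences $(a_{i,\gamma})_{\gamma<\omega_1}$ of infinite subsets of $\omega$, for $i<\omega_2$, as follows.

At stage $\gamma$ choose pairwise non-isomorphic free ultrafilters $U_{i,\gamma}\supseteq\{a_{i,\beta}:\beta<\gamma\}$. This is possible because there are $2^\cee$ choices for each $i$, while isomorphism classes have size $\cee$. Force with the finite support product of $\Ss$ and the Laver forcings associated with the $U_{i,\gamma}$. All factors are $\sigma$-centred, so the product is ccc. The $i$th Laver forcing adds a pseudointersection $a_{i,\gamma}$ of $U_{i,\gamma}$ on which every function $\omega\to\omega$ of the current model is eventually constant or eventually injective.

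Every real of the final model appears at an intermediate stage. So each sequence $(a_{i,\gamma})_\gamma$ generates a selective ultrafilter that extends all the $U_{i,\gamma}$. For the same reason these ultrafilters are pairwise non-isomorphic, hence incomparable.

The iteration is ccc and has size $\aleph_2$, so in the final model $\cee=2^{\omega_1}=\aleph_2$ and $2^\cee>\aleph_\omega$. SCH holds by Jensen's covering theorem. Finally, $(*)$ holds by Lemma~\ref{star}, and $\aleph_n^{\omega_1}=\max(\aleph_n,\aleph_2)$ for all $n$. So Proposition~\ref{obstruction} applies to $\aleph_\omega$.
\end{proof}

\section{Final comments}

By Theorem~\ref{A} and Proposition~\ref{obstruction}, under CH there is a countably compact Abelian group of cardinality $\aleph_\omega$ if and only if $2^\cee>\aleph_\omega$. Theorems \ref{C} and~\ref{D} show that neither implication between (a) and (c) of Theorem~\ref{B} is provable in ZFC, the first result being relative to a supercompact cardinal.

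We do not have a description of the possible cardinalities in every model of CH in which SCH fails. The remaining cases lead to the following questions.

\begin{question}
Under CH, does the cardinality of every infinite countably compact Abelian group satisfy $(\dagger)$?
\end{question}

In the model of Theorem~\ref{C} the $\omega_2$ functions $\phi_i$ separate the points of $X$. So the groups constructed there have cardinality at most $2^{2^\cee}$.

\begin{question}
Can $\Z^{(\kappa)}$ have a good topology for some $\kappa>2^{2^\cee}$ of countable cofinality?
\end{question}

Lemma~\ref{interp} depends on the connectedness of $K$, so the proof of Theorem~\ref{A} does not apply to torsion groups.

\begin{question}
Does CH imply that there is a countably compact Boolean group of every cardinality between $\cee$ and $2^\cee$?
\end{question}

\end{document}
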